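\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm2}{Theorem}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}

\title[Curvature and Shape Operators of Hermann Actions]{On the Curvature
and Shape Operators of the Orbits of Hermann Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goertsches and Thorbergsson that
the curvature and shape operators of a principal orbit of a Hermann action
commute. It consists of linear algebra at one point and uses neither the
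polarity of the action nor root spaces. The same argument applies to
singular orbits and to symmetric spaces of noncompact type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Results}

Let $M=G/K$ be a Riemannian symmetric space of compact type, with the
metric given by the Killing form. A closed subgroup $H\subset G$ is
{\it symmetric} if its Lie algebra $\fh$ consists of the fixed points of an
involutive automorphism $\sigma$ of $\fg$. Its action on $M$ is then known
as a {\it Hermann action}. We do not require $\sigma$ to commute with the
involution $\theta$ that belongs to $K$.

In Section \ref{sec_proof}, we give a short proof of the following result
of Goertsches and Thorbergsson (\cite{GT}, Theorem 3.1).

\begin{Thm2}
Suppose that $p$ is a regular point of the action of a symmetric subgroup
$H\subset G$ on $M$. For any two normal vectors $v,w\in\nu_pHp$, the
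curvature operator $R_v=R(\,\cdot\,,v)v$ maps $T_pHp$ into itself, and on
this space it commutes with the shape operator $A_w$ of the orbit.
\end{Thm2}

The proof in \cite{GT} starts from two theorems: Hermann actions are
hyperpolar (see \cite{HPTT}), and equivariant normal fields on the
principal orbits of a polar action are parallel (see \cite{PT}). It then
shows that these normal fields commute with the Killing fields of $H$, and
differentiates the curvature tensor, evaluated on Killing fields, along a
normal geodesic. A second proof comes from the work of Ohno \cite{Ohno},
who diagonalizes the shape operators by splitting the complexification of
$\fg$ simultaneously into root spaces and eigenspaces of $\theta\sigma$.
This takes longer, but also yields the principal curvatures; see
\cite{Morimoto}, Sections 3 and 4, for the deduction of the theorem. In the
noncompact setting, Koike \cite{Koike} obtained the case $v=w$ by
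describing the principal orbits as partial tubes.

Our argument keeps the two algebraic facts used in \cite{GT}, namely that
$\ad_v^2$ preserves $\fh$ and commutes with $\ad_w$. We combine them with
the standard description of the shape operator of an orbit as $\ad_w$
followed by the projection onto the tangent space. The simplification is
that $\ad_v^2$, being self-adjoint, commutes with this projection as well.
One therefore does not have to know that the normal component which the
projection discards is zero, which is what the parallel normal fields
provide in \cite{GT}. No normal fields, sections or roots are needed, and
the commutation becomes the single line (\ref{eqn_Main}).

Regularity serves only to show that $[v,w]=0$. Hence the results of
\cite{GT} on singular orbits follow without passing to a limit of regular
points (Corollaries \ref{Cor_Singular} and \ref{Cor_Family}).

\section{Preliminaries}\label{sec_Prelim}

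In this section $H$ may be any closed subgroup of $G$. All the facts
collected here are standard; see \cite{Helgason} for symmetric spaces and
\cite{BCO} for orbits.

Let $\langle\,,\rangle$ be the negative of the Killing form of $\fg$. Every
automorphism of $\fg$ is orthogonal and every $\ad_X$ is skew-symmetric for
this inner product. We write $\fg=\fk\oplus\fm$ for the decomposition into
the $(\pm1)$-eigenspaces of $\theta$, and accordingly $X=X_\fk+X_\fm$. The
isometry $g^{-1}$ carries the $H$-orbit of $gK$ to the $g^{-1}Hg$-orbit of
$eK$, and conjugates of symmetric subgroups are symmetric. We will
therefore always take $p=eK$ and identify $T_pM$ with $\fm$.

We use two properties of symmetric spaces (\cite{Helgason}, Chapter IV,
Theorems 3.3 and 4.2). First, if $y\in\fm$ and $g_t=\exp(ty)$, then
$(dg_t)_p$ is the parallel translation along the geodesic $t\mapsto g_tp$.
Second, $R(x,y)z=-[[x,y],z]$ for $x,y,z\in\fm$, so that
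\begin{equation}\label{eqn_Curv}
R_v=-\ad_v^2|_\fm\qquad\text{for }v\in\fm.
\end{equation}

The Killing field $X^*$ generated by $X\in\fg$ has the value $X_\fm$ at
$p$. Thus
\begin{equation}\label{eqn_TangNorm}
T_pHp=\{X_\fm\mid X\in\fh\}\quad\text{and}\quad
\nu_pHp=\fm\cap\fh^\bot.
\end{equation}
Let $P$ be the orthogonal projection of $\fg$ onto $T_pHp$. For $X\in\fh$
we have $PX=X_\fm$, and the shape operator in the direction $w\in\nu_pHp$
is given by
\begin{equation}\label{eqn_Shape}
A_wPX=P\ad_wX\qquad\text{for all }X\in\fh.
\end{equation}
To see this, let $y\in T_pHp$ and $g_t=\exp(ty)$. Differentiating
$(dg_t)_p^{-1}X^*(g_tp)=(\Ad_{g_t^{-1}}X)_\fm$ at $t=0$ gives
$\nabla_yX^*=[X,y]_\fm$. As $X^*$ is tangent to $Hp$, it follows that
\[
\langle A_wPX,y\rangle=\langle\nabla_yX^*,w\rangle
=\langle[X,y],w\rangle=\langle[w,X],y\rangle.
\]
(For principal orbits of Hermann actions, a form of (\ref{eqn_Shape}) also
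occurs in \cite{GT}, in the proof of Proposition 6.1.)

Finally, a point is {\it regular} if its orbit is principal. The slice
representation at such a point is trivial. On the level of the isotropy
algebra $\fh\cap\fk$, this says that for regular $p$
\begin{equation}\label{eqn_Slice}
[\fh\cap\fk,\nu_pHp]=0.
\end{equation}
In fact, (\ref{eqn_Slice}) holds for every orbit of maximal dimension. For
a short normal vector $v$, the isotropy group of $\Exp_p(v)$ is the
stabilizer of $v$ in $H_p$, by the tubular neighborhood theorem. If
$\dim Hp$ is maximal, this stabilizer must have the same Lie algebra as
$H_p$.

\section{Proof of the Main Theorem}\label{sec_proof}

From now on $H$ is symmetric. Then $\fh^\bot$ is the $(-1)$-eigenspace of
$\sigma$, and (\ref{eqn_TangNorm}) gives
\begin{equation}\label{eqn_Normal}
\nu_pHp=\{v\in\fg\mid\theta v=\sigma v=-v\}.
\end{equation}
We treat the regular points first and turn to the singular ones in
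Corollary \ref{Cor_Singular}.

\begin{Thm}\label{Thm_Main}
If $p$ is regular and $v,w\in\nu_pHp$, then $R_v$ maps $T_pHp$ into itself
and $A_wR_vx=R_vA_wx$ for all $x\in T_pHp$.
\end{Thm}

The following lemma is a well-known consequence of hyperpolarity, but it
can be checked directly.

\begin{Lemma}\label{Lem_Abelian}
If $p$ is regular and $v,w\in\nu_pHp$, then $[v,w]=0$.
\end{Lemma}

\begin{proof}
By (\ref{eqn_Normal}), both involutions fix $Z=[v,w]$, so
$Z\in\fh\cap\fk$. Now (\ref{eqn_Slice}) yields
$\langle Z,Z\rangle=\langle[Z,v],w\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
The self-adjoint endomorphism $D=-\ad_v^2$ of $\fg$ extends $R_v$, by
(\ref{eqn_Curv}). By (\ref{eqn_Normal}), $\sigma$ and $\theta$ anticommute
with $\ad_v$, so they commute with $D$. Hence $D\fh\subset\fh$ and
$D(X_\fm)=(DX)_\fm$, and (\ref{eqn_TangNorm}) shows that $D$ preserves
$T_pHp$. This is the first assertion.

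Being self-adjoint, $D$ therefore commutes with $P$. By Lemma
\ref{Lem_Abelian}, it also commutes with $\ad_w$. Write $x=PX$ with
$X\in\fh$. Applying (\ref{eqn_Shape}) to $DX\in\fh$ and to $X$, we get
\begin{equation}\label{eqn_Main}
A_wR_vx=A_wPDX=P\ad_wDX=DP\ad_wX=R_vA_wx,
\end{equation}
which is the second assertion.
\end{proof}

The same proof gives the following statement about arbitrary orbits.

\begin{Cor}\label{Cor_Singular}
Let $p$ be any point of $M$ and $v,w\in\nu_pHp$. Then $R_v$ maps $T_pHp$
into itself. If $R(v,w)=0$, then $R_v$ commutes with $A_w$ on $T_pHp$.
\end{Cor}

\begin{proof}
Regularity was used above only for the second assertion, and only to obtain
$[v,w]=0$. This now follows from $|[v,w]|^2=\langle R(v,w)w,v\rangle=0$.
\end{proof}

\begin{Cor}\label{Cor_Family}
Let $p$ be any point of $M$, and let $V\subset\nu_pHp$ be a subspace such
that $R(v,w)=0$ for all $v,w\in V$. Then the operators $A_v$ and
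$R_v|_{T_pHp}$, where $v\in V$, all commute with one another.
\end{Cor}

\begin{proof}
Let $v,w\in V$. As before $[v,w]=0$, so $\ad_v$ and $\ad_w$ commute, and
hence so do $R_v$ and $R_w$. In view of Corollary \ref{Cor_Singular}, it
remains to consider $A_v$ and $A_w$.

Any $x,y\in T_pHp$ can be written as $x=PX$ and $y=PY$ with $X,Y\in\fh$
orthogonal to $\fh\cap\fk$. For $u\in\nu_pHp$ we have $[u,w]\in\fh\cap\fk$
by (\ref{eqn_Normal}), so
$\langle[w,X],u\rangle=\langle X,[u,w]\rangle=0$; compare the description
of the normal parallel translation in \cite{IST}. Thus (\ref{eqn_Shape})
becomes $A_wx=[w,X]_\fm=[w,X_\fk]$, and likewise $A_vy=[v,Y_\fk]$.
Consequently
\[
\langle A_vA_wx,y\rangle=\langle[w,X_\fk],[v,Y_\fk]\rangle
=-\langle\ad_v\ad_wX_\fk,Y_\fk\rangle,
\]
and the right-hand side is symmetric in $v$ and $w$.
\end{proof}

\begin{Rem}
The sections of a Hermann action are flat and totally geodesic
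\cite{HPTT}, so the tangent space at $p$ of a section through $p$ is an
admissible choice of $V$. The two corollaries therefore contain Corollaries
3.3 and 3.4 of \cite{GT}. The case $v=w$ of Corollary \ref{Cor_Singular}
says that every orbit of a Hermann action is {\it curvature-adapted}. For
this conclusion, neither (\ref{eqn_Slice}) nor Lemma \ref{Lem_Abelian} is
needed.
\end{Rem}

\begin{Rem}
If $M$ is of noncompact type and $G$ is the identity component of its
isometry group, let $\langle\,,\rangle$ be the Killing form itself. It is
positive definite on $\fm$ and negative definite on $\fk$. We have used
definiteness only on subspaces of $\fm$ or of $\fk$, and (\ref{eqn_Slice})
remains valid because closed subgroups of $G$ act properly. All the
statements and proofs above thus hold without further change.
\end{Rem}

\end{document}
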